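\documentclass[amsmath,amssymb,aps,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\artanh}{\operatorname{artanh}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Exact Wealth Distribution And Gini Index In The Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that wealth in the minority game (MG) is very unequal near the point $\alpha_c$ of maximum cooperation. We derive the limiting wealth distribution from the dynamics, with proof, for slowly learning players with linear virtual scores and random histories. The result is explicit, holds in both phases, and covers both $\pm1$ and linear wealth payoffs. For $\pm1$ payoffs, the modified Gini index grows as $2\alpha/\pi$ for small $\alpha$, is about $0.745$ at $\alpha_c$, and decays as $(12\alpha)^{-1/2}$. Its maximum lies strictly inside the asymmetric phase, so maximum inequality and maximum cooperation do not coincide. For linear payoffs and any learning rate, including the deterministic best-strategy rule, we also find the exact wealth distribution of the frozen players and prove that the inequality is severe just above $\alpha_c$.
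\end{abstract}

\maketitle

\section{Introduction}

The minority game (MG) is a model of a market in which $N$ players repeatedly choose between two sides, and those on the less popular side win~\cite{CZ}. Each player holds two fixed random strategies. A strategy prescribes a side for each of $P$ possible histories, and players favor the strategy with the better record. The control parameter is $\alpha=P/N$~\cite{Savit}. The total loss is smallest at a critical value $\alpha_c\approx0.3374$, which separates a symmetric phase ($\alpha<\alpha_c$) from an asymmetric one. Global quantities such as this loss have been calculated by replicas~\cite{CMZ,MC} and by generating functionals~\cite{CH}.

Much less is known about how the loss is shared. Ho, Chow and Chau~\cite{HCC} measured the modified Gini index $G$ of the players' wealth. They found that it is small at both ends of the $\alpha$ axis and peaks around $\alpha_c$. For $\alpha>\alpha_c$ they also gave a semi-analytical estimate, by simulating players whose mixed strategies are drawn from the replica distribution independently of their strategy tables. With random histories this estimate has the right trend but is systematically too low.

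The closest analytical work is that of Challet, Marsili and Zhang~\cite{CMZh}. Assuming that players fluctuate independently, they expressed the linear gain of a player in the asymmetric phase through her mixed strategy and her overlaps with the mean attendance. Those inputs were taken from simulations. Wealth has also been studied numerically in Ref.~\cite{Manuca}, and for a special class of players at small $\alpha$ in Ref.~\cite{WLG}. Granath and Perez-Diaz~\cite{GP} gave an approximate statistical model of the game with $\pm1$ payoffs in the asymmetric phase. To our knowledge, no exact wealth distribution or Gini curve has been obtained.

In this paper we obtain both. We work with the version of the MG for which the replica solution used in Ref.~\cite{HCC} was derived. It has the full strategy space, random histories and linear virtual scores. Wealth may be counted in steps of $\pm1$, as in Ref.~\cite{HCC}, or linearly. The complete distribution is found in the limit of slow learning, and partial results are found for every learning rate. We assume neither stationarity nor replica symmetry.

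In Section~\ref{Gini}, we write the modified Gini index in terms of the Lorenz curve. In Section~\ref{Results}, we state our three theorems and explain them qualitatively. We prove them in Section~\ref{Proofs}. Section~\ref{Con} summarizes the results and their limits.

\section{Gini index and Lorenz curve with negative wealth}\label{Gini}

The total wealth in the MG is negative. The Gini index depends only on the shares of the total, so we may work with losses instead. Let $L$ be a random variable with $\E L>0$ and quantile function $q_L$. Its Lorenz curve, and twice the areas under the positive and negative parts of that curve, are
\begin{equation}
\mathcal L(u)=\frac1{\E L}\int_0^u q_L(u')\,du',\qquad I_\pm=2\int_0^1\mathcal L_\pm(u)\,du .
\end{equation}
The ordinary Gini index is $G_0=1-I_++I_-=\E|L-L'|/(2\E L)$, where $L'$ is an independent copy of $L$. The modified index~\cite{Chen} is
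\begin{equation}
G=\frac{G_0}{1+I_-}=1-\frac{I_+}{1+I_-}.
\end{equation}
For the empirical distribution of $N$ numbers, this is Eq.~(2) of Ref.~\cite{HCC}.

The curve $\mathcal L$ is convex, with $\mathcal L(0)=0$ and $\mathcal L(1)=1$. For every event $\mathcal B$,
\begin{equation}\label{lorenz}
\mathcal L(\Pr\mathcal B)\le \frac{\E[L;\mathcal B]}{\E L},\qquad\text{and}\qquad 1-I_+\le G\le G_0 .
\end{equation}
The Wasserstein distance $W_1$ is the $L^1$ distance between quantile functions. Hence $G$ is continuous in $W_1$ at every distribution with positive mean.

\section{Exact Results and Qualitative Explanations}\label{Results}

Let $N$ be odd. The strategy entries $a^\mu_{\pm,i}$, with $1\le i\le N$ and $1\le\mu\le P$, are independent uniform signs. Put
\[
\omega_i^\mu=\tfrac12(a^\mu_{+,i}+a^\mu_{-,i}),\qquad \xi_i^\mu=\tfrac12(a^\mu_{+,i}-a^\mu_{-,i}),\qquad \Omega^\mu=\sum_i\omega_i^\mu .
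\]
In turn $t$, a history $\mu(t)$ is drawn uniformly. Independently of it and of each other, the players pick strategies $s_i(t)=\pm1$ with means $m_i(t)$. The actions are $a_i(t)=\omega_i^{\mu(t)}+s_i(t)\xi_i^{\mu(t)}$, and the attendance is $A(t)=\sum_ia_i(t)$. Learning follows the usual logit rule~\cite{CMZ,MC},
\begin{equation}\label{dyn}
\Delta_i(t+1)=\Delta_i(t)-\xi_i^{\mu(t)}A(t),\qquad \Delta_i(0)=0,\qquad m_i(t)=\tanh\frac{\Gamma\Delta_i(t)}N .
\end{equation}
The value $\Gamma=\infty$ means $m_i=\sgn\Delta_i$. This is the best-strategy rule, with ties broken by a coin. The wealth and the rescaled loss rate after $T$ turns are
\begin{equation}
w_i(T)=-\sum_{t<T}a_i(t)\,g\bigl(A(t)/\sqrt N\bigr),\qquad L_i(T)=-\frac{\sqrt N}{T}\,w_i(T),
\end{equation}
where $g(x)=\sgn x$ (the $\pm1$ payoff) or $g(x)=x$ (the linear payoff).

Next we define the order parameters. Let $Z,Z'$ be independent standard Gaussians. Let $\eta_0(r)=\max(-1,\min(1,r))$. For $\theta>0$, let $\eta_\theta$ be the inverse function of $m\mapsto m+\theta\artanh m$. Set
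\begin{equation}
\sm=\eta_\theta(Z/\rho),\qquad Q=\E\,\sm^2,\qquad \kappa=1-\frac1\alpha\,\E\,\eta_\theta'(Z/\rho),
\end{equation}
where $\rho>0$ and $\theta$ solve
\begin{equation}\label{order}
\alpha=\rho^2(1+Q),\qquad \theta\ge0,\qquad\kappa\ge0,\qquad\theta\kappa=0 .
\end{equation}
Write $\phi=\Pr(|Z|>\rho)$ and $h(\rho)=\E(|Z|-\rho)_+$. For $\theta=0$, Gaussian integration gives
\begin{equation}\label{asym}
\alpha=\rho^2+\E\min(Z^2,\rho^2),\qquad \kappa\alpha=\rho\,[\rho-h(\rho)] .
\end{equation}
Thus $\alpha$ increases with $\rho$, and $\kappa$ changes sign at the unique root $\rho_c\approx0.4363$ of $h(\rho)=\rho$. The corresponding value of $\alpha$ is $\alpha_c=\erf(\rho_c/\sqrt2)$. For $\alpha\ge\alpha_c$ we take $\theta=0$, which is the known replica solution~\cite{CMZ}. For $\alpha<\alpha_c$ we take a solution with $\theta>0$ and $\kappa=0$. Section~\ref{Method} shows that one exists.

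Finally, put $H=\kappa^2(1+Q)/2$, $v=(1-Q)/2$ and $p=H/(H+v)$. For the linear payoff let $d=1$ and $\nu=0$. For the $\pm1$ payoff let
\begin{equation}\label{dnu}
d=\sqrt{\frac2{\pi(H+v)}},\qquad \nu=\frac{\arcsin p}{p}-1\quad(\nu=0\text{ if }p=0).
\end{equation}

\begin{theorem}[Wealth distribution]\label{T1}
Fix $\alpha>0$ and either payoff. Let $N\to\infty$ with $P/N\to\alpha$, $\Gamma\to0$ and $\Gamma T/N\to\infty$, at arbitrary rates. Then the empirical distribution of $L_1(T),\dots,L_N(T)$ converges in probability, in $W_1$, to the distribution of $d\Lambda/2$, where
\begin{equation}\label{main}
\Lambda=1-\sm^2+\kappa-\frac\kappa\rho\,(|Z|-\rho)_++\frac\kappa\rho\sqrt{1+\nu(1+\sm^2)}\;Z' .
\end{equation}
We have $\E\Lambda=2(H+v)>0$. The modified Gini index of the players' wealth converges in probability to that of $\Lambda$, which we denote by $G(\alpha)$.
\end{theorem}

\begin{theorem}[Gini curve]\label{T2}
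Let $F(z)=\erf(z/\sqrt2)$. For both payoffs the following hold.
\begin{enumerate}
\item[(i)] $G(\alpha)\le G(\alpha_c)$ for $\alpha<\alpha_c$, and $G(\alpha)\sim2\alpha/\pi$ as $\alpha\to0$.
\item[(ii)] At the critical point,
\begin{equation}
G(\alpha_c)=1-\frac{\int_0^{\rho_c}zF(z)^2\,dz}{\int_0^{\rho_c}zF(z)\,dz}\approx0.745 .
\end{equation}
\item[(iii)] There is $c>0$ such that $G(\alpha)\ge G(\alpha_c)+c(\alpha-\alpha_c)$ for all $\alpha>\alpha_c$ close enough to $\alpha_c$.
\item[(iv)] As $\alpha\to\infty$, $G(\alpha)\sim(12\alpha)^{-1/2}$ for the $\pm1$ payoff, and $G(\alpha)\sim(4\pi\alpha)^{-1/2}$ for the linear payoff.
\end{enumerate}
The mean loss $d(H+v)$ is smallest at $\alpha_c$. In contrast, $G$ attains its maximum, and does so only in $(\alpha_c,\infty)$.
\end{theorem}

\begin{theorem}[Any learning rate]\label{T3}
Take the linear payoff, $\alpha>\alpha_c$ and any $\Gamma\in(0,\infty]$. Let $T\to\infty$ first, and then $N\to\infty$ with $P/N\to\alpha$. Limits in $N$ hold in probability.
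\begin{enumerate}
\item[(i)] There is a set of $(\phi+o(1))N$ players each of whom, almost surely, eventually uses a single strategy and has a limiting loss rate. The empirical distribution of these rates converges in $W_1$ to that of $\Lambda/2$ conditioned on $|Z|>\rho$.
\item[(ii)] If $\alpha\le0.6$, then $\liminf_{T}G\ge\phi-o(1)$. Here $\phi>1/2$, and $\phi\to1-\alpha_c\approx0.66$ as $\alpha\downarrow\alpha_c$.
\item[(iii)] If $\alpha$ is large enough, then $\limsup_TG\le3\alpha^{-1/2}$ with probability tending to one.
\end{enumerate}
\end{theorem}

The terms of Eq.~(\ref{main}) can be read along the lines of Ref.~\cite{CMZh}. The term $1-\sm^2$ is the cost of switching between strategies. The term $\kappa$ is the part of a player's own market impact that the others fail to absorb. The negative term is the profit that a frozen player, one with $|Z|>\rho$, draws from the predictability of the market. The last term is the luck of the initial draw of strategies.

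In the symmetric phase only the switching cost survives. At $\alpha_c$ about two thirds of the players are frozen and lose nothing, while the remaining third bears the whole loss. Just above $\alpha_c$, the frozen players begin to profit at the expense of the others. This transfer is of first order in $\kappa$, and it outweighs the decrease in their number. That is why $G$ keeps rising beyond $\alpha_c$.

The transition is also visible in the fraction $\Pr(\Lambda<0)$ of players with positive wealth. It is zero for $\alpha<\alpha_c$. As $\alpha\downarrow\alpha_c$ it tends to
\[
\Pr\bigl(|Z|>\rho_c,\ Z'<|Z|-2\rho_c\bigr)\ \ge\ (1-\alpha_c)^2/2\ >\ 0.2 ,
\]
so it jumps at the transition.

We can also see what is lost when the $m_i$ are drawn independently of the strategy tables, as in Ref.~\cite{HCC}. The predictability per player is then $(1+Q)/2$ instead of $H=\kappa^2(1+Q)/2$. In particular, it does not vanish at $\alpha_c$.

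\section{Analytical study of the Gini index in the MG using message passing}\label{Proofs}

\subsection{Methodology}\label{Method}

The proof of Theorem~\ref{T1} has four steps. First, slow learning nearly minimizes the predictability most of the time. Second, a message passing iteration constructs a reference profile whose statistics can be computed. Third, every near-minimizer that the dynamics can reach is close to this profile. Fourth, close profiles yield close losses.

For vectors in $\mathbb R^N$ or $\mathbb R^P$, let $\langle u,u'\rangle$ be the \emph{average} of the products of their entries. Let $\|u\|^2=\langle u,u\rangle$, and let $\|u\|_1$ be the average absolute entry. Functions and products of vectors are taken entrywise. Define $P\times N$ matrices
\[
X=\xi/\sqrt N,\qquad Y=\omega/\sqrt N,\qquad V=(\xi^2-\tfrac12)/\sqrt N ,
\]
where $\xi^2$ is also entrywise. The adjoint of $X$ is $X^*=(N/P)X^{\mathsf T}$, and likewise for $Y$ and $V$. For a profile $m\in[-1,1]^N$, the mean of $A/\sqrt N$ given the history is the vector
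\[
x(m)=Y\mathbf 1+Xm .
\]
Thus $N\|x(m)\|^2$ is the Hamiltonian of Refs.~\cite{CMZ,HCC}. Let $m^*$ minimize it, and put $x^*=x(m^*)$.

We write ``w.h.p.'' for ``with probability tending to one as $N\to\infty$''. Constants $c,C>0$ depend only on $\alpha$ and the order parameters. Each of $\sqrt NX$, $\sqrt NY$ and $\sqrt NV$ has independent, bounded, centered entries. Hence $X,Y,V$ have operator norms at most $C$ w.h.p.~\cite{BY}, and we work on this event.

We shall use the following averaging property. If the empirical distribution of $b\in\mathbb R^P$ is uniformly integrable, then
\begin{equation}\label{avg}
\frac1N\sum_i\Bigl|\frac1P\sum_\mu(\xi_i^\mu)^2b^\mu-\frac12\langle\mathbf 1,b\rangle\Bigr|\to0 ,
\end{equation}
even if $b$ depends on $\xi$. For bounded $b$ this holds because the error vector is $V^*b/\sqrt N$. The general case follows by truncation.

We now solve Eq.~(\ref{order}) for $\alpha<\alpha_c$. The function $\eta_\theta$ is odd and concave on $[0,\infty)$. Therefore $\rho^2+\E[\rho^2\eta_\theta(Z/\rho)^2]$ increases strictly from $0$ to $\infty$ with $\rho$. So the first equation determines $\rho$ as a continuous function of $\theta\ge0$. By Gaussian integration by parts, $\E\eta_\theta'=\rho\,\E[Z\sm]$, which is continuous in $\theta$. It exceeds $\alpha$ at $\theta=0$ by Eq.~(\ref{asym}), and it is at most $1/(1+\theta)$. Hence it equals $\alpha$ for some $\theta>0$. The proof below applies to any such solution, so the distribution of $\Lambda$ does not depend on the choice.

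\subsection{Learning dynamics}

The first step is the standard regret argument for exponential weights~\cite{CBL}.

\begin{lemma}\label{L1}
For $\Gamma<\infty$, with the expectation taken over the dynamics only,
\[
\frac1T\sum_{t<T}\E\bigl[\|x(m(t))\|^2-\|x^*\|^2\bigr]\le\frac{2N\ln2}{\Gamma T}+C\Gamma .
\]
\end{lemma}

\begin{pf}
Let $y=\Gamma\Delta/N$ and $\Psi=N^{-1}\sum_i[\ln(2\cosh y_i)-m_i^*y_i]$. Then $\Psi\ge0$, and $\Psi=\ln2$ at $t=0$. Write $x=x(m(t))$. Given the past, the increment of $y$ has mean $-(\Gamma/N)X^*x$. Each of its entries has second moment at most $\Gamma^2(\|x\|^2+1)/N$. Since $(\ln\cosh)''\le1$, the mean increment of $\Psi$ is at most
\[
-\frac\Gamma N\langle x-x^*,x\rangle+\frac{C\Gamma^2}N .
\]
Now use $2\langle x-x^*,x\rangle\ge\|x\|^2-\|x^*\|^2$ and sum over $t$.
\end{pf}

Equation~(\ref{dyn}) also shows that $y(t)$ stays in the range of $X^*$. As Marsili and Challet observed~\cite{MC}, this constraint selects the state in the symmetric phase.

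\subsection{A reference profile}

Let $f(x)=\E\,g(x+\sqrt vZ')$, so that $f(x)=x$ or $f(x)=\erf(x/\sqrt{2v})$. The constants $d$ and $\nu$ satisfy
\begin{equation}\label{fmom}
\E f'(\sqrt HZ)=d,\qquad \E f(\sqrt HZ)^2=(1+\nu)d^2H .
\end{equation}
For the $\pm1$ payoff, the second identity is the formula $(2/\pi)\arcsin p$ for the mean product of the signs of two Gaussians with correlation $p$. We shall often use $2H/\alpha=\kappa^2/\rho^2$.

\begin{lemma}\label{L2}
There are vectors $\hat m\in[-1,1]^N$ and $\hat x\in\mathbb R^P$, depending on an integer $k$, for which the following hold as $N\to\infty$ (in probability) and then $k\to\infty$.
\begin{enumerate}
\item[(a)] $\|x(\hat m)-\hat x\|\to0$, and the empirical distribution of $\hat x$ tends to $\mathcal N(0,H)$ in $W_2$.
\item[(b)] The empirical distribution of $(\hat m,X^*f(\hat x),Y^*f(\hat x))$ tends in $W_1$ to that of
\begin{equation}\label{joint}
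\Bigl(\sm,\ \ \frac{\kappa d}2\Bigl[\sm-\frac Z\rho+\frac{\sqrt\nu}\rho Z_1\Bigr],\ \ \frac{\kappa d}2\Bigl[1+\frac{\sqrt{1+\nu}}\rho Z_2\Bigr]\Bigr),
\end{equation}
where $Z,Z_1,Z_2$ are independent standard Gaussians.
\item[(c)] If $\theta>0$, there is $\hat y$ in the range of $X^*$ with $\|\hat y\|\le C$ and $\|\tanh\hat y-\hat m\|\to0$.
\end{enumerate}
\end{lemma}

We use the state evolution of approximate message passing. Its use to describe minimizers follows Bolthausen~\cite{Bolt} and Bayati and Montanari~\cite{BM}. For non-Gaussian matrices we need the following case of the theorem of Wang, Zhong and Fan for rectangular white noise matrices~\cite{WZF}.

Let $\zeta\in\mathbb R^P$ have independent $\mathcal N(0,1/2)$ entries, independent of $X$. Let $m^0$ be a nonzero constant vector, let $u^{-1}=0$, and let $\eta$ and $\psi_j$ be Lipschitz functions. Iterate
\begin{equation}\label{amp}
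\begin{aligned}
z^j&=\zeta+Xm^j+\alpha^{-1}\E[\eta'(r^{j-1})]\,u^{j-1},& u^j&=\psi_j(z^j),\\
r^j&=\E[\psi_j'(z^j)]\,m^j-2X^*u^j,& m^{j+1}&=\eta(r^j).
\end{aligned}
\end{equation}
Here $\E$ refers to the limiting distribution of an entry. For fixed $k$, the empirical distributions of $(\zeta,z^0,\dots,z^k)$ and of $(r^0,\dots,r^k)$ converge in $W_2$ to centered Gaussians with
\begin{equation}\label{se}
\E\,\zeta z^j=\tfrac12,\qquad \E\,z^jz^l=\tfrac12(1+\E\,m^jm^l),\qquad \E\,r^jr^l=\tfrac2\alpha\,\E\,u^ju^l .
\end{equation}
Ref.~\cite{WZF} assumes nonsingular covariance matrices. This can be arranged by adding a small independent Gaussian vector to each $u^j$ and $m^j$. The perturbation can then be sent to zero, because the maps are Lipschitz and $X$ is bounded.

\medskip
\begin{pf}[Proof of Lemma~\ref{L2}]
Let $N_\mu$ be the number of players with $\xi_i^\mu=0$. Given $\xi$, the $\Omega^\mu$ are independent sums of $N_\mu$ uniform signs. Couple $\Omega^\mu$ to $\zeta^\mu\sim\mathcal N(0,1/2)$ by the randomized quantile transform of this conditional distribution. Then $\zeta$ is independent of $\xi$, and $\|Y\mathbf 1-\zeta\|\to0$ by the central limit theorem.

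Run Eq.~(\ref{amp}) with $\eta=\eta_\theta$ and $m^0=\sqrt Q\,\mathbf 1$. Take $\psi_j(z)=z$ for $j<k$ and $\psi_k(z)=f(\kappa z)$. By Eqs.~(\ref{order}) and~(\ref{se}) and induction, $z^j$ has variance $(1+Q)/2$ for $j\le k$, and $r^j$ has variance $\rho^{-2}$ for $j<k$. The coefficient of $u^{j-1}$ is therefore $1-\kappa$.

Let $c_j$ be the correlation of $z^{j-1}$ and $z^j$. Then $c_1=1/(1+Q)$ and $c_{j+1}=\Theta(c_j)$, where
\[
\Theta(c)=\frac{1+\E\,\eta(Z/\rho)\eta(Z_c/\rho)}{1+Q}
\]
and $Z_c$ is a standard Gaussian having correlation $c$ with $Z$. By the Hermite expansion, $\Theta$ is a power series with nonnegative coefficients. It is strictly convex on $[0,1]$, since $\eta$ is not affine. Also $\Theta(1)=1$, and $0\le\eta'\le1$ gives $\Theta'(1)=\E(\eta')^2/\alpha\le1-\kappa\le1$. Hence $c<\Theta(c)\le1$ on $[0,1)$, and $c_j\to1$. It follows that $\|z^k-z^{k-1}\|\to0$ and $\|m^k-m^{k-1}\|\to0$.

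Put $\hat m=m^k$ and $\hat x=\kappa z^k$. Part (a) follows from
\[
x(\hat m)-\hat x=Y\mathbf 1-\zeta+(1-\kappa)(z^k-z^{k-1}).
\]
For (c), take $\hat y=(r^{k-1}-m^{k-1})/\theta=-2X^*z^{k-1}/\theta$, and compare it with $\artanh m^k=(r^{k-1}-m^k)/\theta$.

Part (b) is immediate if $\kappa=0$, so let $\kappa>0$. We have $\hat m=\eta(r^{k-1})$ and $X^*f(\hat x)=(\kappa d\,\hat m-r^k)/2$. Equations~(\ref{fmom}) and~(\ref{se}) and integration by parts give
\[
\E(r^k)^2=(1+\nu)\kappa^2d^2/\rho^2,\qquad \E\,r^kr^{k-1}=\kappa d\,c_k/\rho^2 .
\]
Writing $r^{k-1}=Z/\rho$ in the limit, we get $r^k=(\kappa d/\rho)\bigl(c_kZ-\sqrt{1+\nu-c_k^2}\,Z_1\bigr)$. This yields the first two components of Eq.~(\ref{joint}).

For the third component, condition on $(\xi,\Omega,\zeta)$. This fixes $u=f(\hat x)$ and the first two components. The rows of $\omega$ remain independent. The nonzero entries of row $\mu$ are exchangeable signs with sum $\Omega^\mu$. W.h.p., $N_\mu/N\to1/2$ and $\Omega^\mu/N\to0$ uniformly in $\mu$. So $(Y^*u)_i$ has conditional mean and variance
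\[
\frac1P\sum_\mu[1-(\xi_i^\mu)^2]\frac{\sqrt N\,\Omega^\mu u^\mu}{N_\mu}\qquad\text{and}\qquad
\frac{1+o(1)}{\alpha P}\sum_\mu[1-(\xi_i^\mu)^2](u^\mu)^2 ,
\]
and distinct entries have covariance $O(1/N)$. The $W_2$ convergence gives the uniform integrability needed for Eq.~(\ref{avg}). Hence, for all but $o(N)$ players, the mean tends to $\E[\zeta f(\kappa z^k)]=\kappa d/2$. The variance tends to $\E u^2/(2\alpha)=(1+\nu)\kappa^2d^2/(4\rho^2)$.

The $W_2$ convergence also gives $\max_\mu|u^\mu|=o(\sqrt N)$. By the Lindeberg central limit theorem, any two such entries are asymptotically independent Gaussians. The empirical average of a bounded Lipschitz function of the three components thus has the claimed conditional mean in the limit, and vanishing conditional variance. This proves weak convergence. Bounded second moments upgrade it to $W_1$.
\end{pf}

\subsection{Near-minimizers of the predictability}

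\begin{lemma}\label{L3}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds w.h.p.\ for each large $k$. Suppose that $m\in[-1,1]^N$ and $\|x(m)\|\le\sqrt H+\delta$. If $\alpha<\alpha_c$, suppose also that $m=\tanh y$ with $y$ in the range of $X^*$. Then $\|m-\hat m\|\le\epsilon$.
\end{lemma}

\begin{pf}[Proof for $\alpha\ge\alpha_c$]
We combine Gaussian comparison~\cite{Gordon,TOH} with Lindeberg's replacement method~\cite{Chat}, as is done for regression problems in Ref.~\cite{HS}. We claim that, for every nonempty closed $\mathcal K\subset[0,1]$,
\begin{equation}\label{gap}
\min_{\|m\|^2\in\mathcal K}\|x(m)\|\ge\sqrt H+\min_{q\in\mathcal K}D(q)-o(1),\qquad
D(q)=\sqrt{\frac{1+q}2}-\frac{1+\sqrt{Qq}}{\sqrt{2(1+Q)}} .
\end{equation}
By the Cauchy--Schwarz inequality, $D(q)>0$ for $q\ne Q$. So, for small $\delta$, the claim forces $|\,\|m\|^2-Q|\le\epsilon^2/8$ whenever $\|x(m)\|\le\sqrt H+\delta$. This applies to $m$, to $\hat m$ and, by convexity, to their midpoint. The parallelogram law then gives $\|m-\hat m\|^2\le\epsilon^2$.

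To prove Eq.~(\ref{gap}), write $x(m)=a\varpi/\sqrt N$. Here $a$ is the $P\times2N$ matrix of strategy entries, and $\varpi_{\pm,i}=(1\pm m_i)/2$. The left side of Eq.~(\ref{gap}) is at least
\[
\Phi(a)=\min_{\|m\|^2\in\mathcal K}\ \max_{u\in\mathcal U}\ \langle u,x(m)\rangle,\qquad \mathcal U=\{u:\|u\|\le1,\ \max_\mu|u^\mu|\le B\},
\]
for any fixed $B$. Changing one entry of $a$ changes $\Phi$ by $O(N^{-3/2})$. So $\Phi$ has variance $O(1/N)$ by the Efron--Stein inequality, and it suffices to bound $\E\Phi$.

First we pass to Gaussian entries. Replace the two index sets by $\tau$-nets of size at most $e^{C_\tau N}$. This changes $\E\Phi$ by $O(\tau)$, for sign entries and for Gaussian entries alike. Then replace the min--max by
\[
-\frac1{\beta P}\ln\sum_m\Bigl[\sum_ue^{\beta P\langle u,x(m)\rangle}\Bigr]^{-1},
\]
at a cost $O(C_\tau/\beta)$. The exponents are linear in each entry of $a$, with coefficients at most $\beta B/\sqrt N$. The third derivative in any entry is therefore $O(\beta^2B^3N^{-5/2})$. Replace the $2NP$ signs by standard Gaussians one at a time. The first two moments agree, so by Taylor's formula the mean changes by $O(\beta^2B^3N^{-1/2})$ in total. Letting $N\to\infty$, $\beta\to\infty$ and $\tau\to0$ in turn, we may take $a$ Gaussian.

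Gordon's inequality~\cite{Gordon,TOH} states that, for compact index sets, Euclidean norms $|\cdot|$, and independent standard Gaussian $a,\gamma_0,\gamma,\gamma''$,
\[
\E\min_\varpi\max_u\bigl[u^{\mathsf T}a\varpi+\gamma_0|u||\varpi|\bigr]\ge\E\min_\varpi\max_u\bigl[|\varpi|\,\gamma\cdot u+|u|\,\gamma''\cdot\varpi\bigr].
\]
Divide by $P\sqrt N$. The $\gamma_0$ term, and the part of $\gamma''\cdot\varpi$ that does not involve $m$, contribute $O(N^{-1/2})$. With the standard Gaussians $\gamma'_i=(\gamma''_{-,i}-\gamma''_{+,i})/\sqrt2$, we obtain
\[
\E\Phi\ge\E\min_m\max_u\Bigl[\sqrt{\frac{1+\|m\|^2}2}\,\langle\gamma,u\rangle-\frac{\|u\|\,\langle\gamma',m\rangle}{\sqrt{2\alpha}}\Bigr]-o(1).
\]
Choose $u$ to be $\gamma$ truncated at $\pm B$, scaled down if its norm exceeds one. Then $\langle\gamma,u\rangle$ and $\|u\|$ tend to $1$ as $N\to\infty$ and then $B\to\infty$. With $\tilde m=\eta_0(\gamma'/\rho)$ and $q=\|m\|^2$, we have, uniformly in $m$,
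\[
\langle\gamma',m\rangle\le\|\gamma'-\rho\tilde m\|_1+\rho\|\tilde m\|\|m\|=h(\rho)+\rho\sqrt{Qq}+o(1).
\]
Substituting $h(\rho)=\rho-\kappa\alpha/\rho$ and $\alpha=\rho^2(1+Q)$ gives Eq.~(\ref{gap}).
\end{pf}

\begin{pf}[Proof for $\alpha<\alpha_c$]
Here $H=0$, and $P<N/2$ for large $N$. We use the theorem of Rudelson and Vershynin~\cite{RV} on matrices with independent, identically distributed, centered subgaussian entries. It implies that, for a fixed set of at least $3N/4$ players, the corresponding rows of $\xi^{\mathsf T}$ form a matrix with smallest singular value at least $c\sqrt N$, except with probability $2e^{-cN}$. For a small constant $\epsilon_0$, a union bound extends this to all sets of at least $(1-\epsilon_0)N$ players. Hence, w.h.p., for every $\lambda\in\mathbb R^P$, at least $\epsilon_0N$ entries of $X^*\lambda$ have absolute value at least $c\|\lambda\|$.

Write $y-\hat y=X^*\lambda$. Since $\|\hat y\|\le C$, at most $\epsilon_0N/2$ entries of $\hat y$ exceed $C\sqrt{2/\epsilon_0}$ in absolute value. So at least $\epsilon_0N/2$ players have both $|y_i-\hat y_i|\ge c\|\lambda\|$ and bounded $\hat y_i$. As $\tanh$ is increasing, the other players contribute nonnegative terms, and
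\[
c\,\|\lambda\|\min(\|\lambda\|,1)\le\langle\tanh y-\tanh\hat y,\,y-\hat y\rangle=\langle x(m)-x(\tanh\hat y),\lambda\rangle\le2\delta\|\lambda\| .
\]
The last step uses parts (a) and (c) of Lemma~\ref{L2} with $k$ large. For small $\delta$ we get $\|\lambda\|\le C\delta$. Thus $\|m-\tanh\hat y\|\le C\delta$, and Lemma~\ref{L2}(c) completes the proof.
\end{pf}

\subsection{The wealth distribution}

Let $\ell_i(m)$ be the mean of $\sqrt Na_ig(A/\sqrt N)$ in one turn played with profile $m$. Define
\[
\hat\ell=Y^*f(\hat x)+\hat m\,X^*f(\hat x)+\tfrac d2(1-\hat m^2).
\]

\begin{lemma}\label{L4}
For all $m$ we have $\|\ell(m)\|_1\le C$. Moreover, $\sup_{\|m-\hat m\|\le\epsilon}\|\ell(m)-\hat\ell\|_1\to0$ as $N\to\infty$ (in probability), $k\to\infty$ and $\epsilon\to0$, in this order.
\end{lemma}

\begin{pf}
Given the history $\mu$, let $S^\mu$ be the mean of $g(A/\sqrt N)$, and let $K_i^\mu$ be $\sqrt N$ times its covariance with $a_i$. Then
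\begin{equation}\label{ell}
\ell(m)=Y^*S+m\,X^*S+\frac1P\sum_\mu K^\mu .
\end{equation}
For the linear payoff, $S=x(m)$ and $K_i^\mu=(\xi_i^\mu)^2(1-m_i^2)$, as in Ref.~\cite{CMZh}. Both claims then follow from Lemma~\ref{L2}(a) and the bounds on $X$, $Y$ and $V$.

For the $\pm1$ payoff, $A-a_i$ is even and independent of $a_i$. Since $\sgn A=\sgn(A-a_i)+a_i\mathbf 1\{A-a_i=0\}$,
\[
K_i^\mu=(\xi_i^\mu)^2(1-m_i^2)\,\sqrt N\Pr(A-a_i=0\mid\mu)\ge0 .
\]
Hence $\|K^\mu\|_1=\operatorname{Cov}(A,\sgn A)/\sqrt N\le1$. Together with $|S^\mu|\le1$, this proves the first claim.

The variances of $A/\sqrt N$ for the different histories form the vector $\frac12(1-\|m\|^2)\mathbf 1+V(1-m^2)/\sqrt N$. In the stated limit, this vector approaches $v\mathbf 1$ in norm, and $x(m)$ approaches $\hat x$, uniformly in $m$. So, outside a vanishing fraction of histories, $A/\sqrt N$ has mean $\hat x^\mu+o(1)$ and variance $v+o(1)$, where $v>0$.

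Consider any sum of independent Bernoulli variables with total variance $\sigma^2$. Its distribution function differs from the Gaussian one by $O(1/\sigma)$. Its point probabilities differ from the Gaussian density by $O(1/\sigma^2)$. The constants are universal~\cite{Pitman}. For the histories just described, this gives, uniformly in $i$,
\[
S^\mu=f(\hat x^\mu)+o(1),\qquad \sqrt N\Pr(A-a_i=0\mid\mu)=f'(\hat x^\mu)+o(1).
\]
The other histories are negligible, because $|S^\mu|\le1$ and $\|K^\mu\|_1\le1$. Thus $\|S-f(\hat x)\|\to0$, which handles the first two terms of Eq.~(\ref{ell}). For the third term, apply Eq.~(\ref{avg}) to $b=f'(\hat x)$, whose average tends to $d$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L2}(a) gives $\|x^*\|\le\sqrt H+o(1)$. Fix $\delta>0$. By Lemma~\ref{L1} and Markov's inequality, the fraction of turns with $\|x(m(t))\|>\sqrt H+\delta$ tends to zero in probability. Lemmas~\ref{L3} and~\ref{L4} then show that $T^{-1}\sum_{t<T}\ell(m(t))-\hat\ell$ tends to zero in $\|\cdot\|_1$, as $N\to\infty$ and then $k\to\infty$.

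The difference $L_i(T)-T^{-1}\sum_{t<T}\ell_i(m(t))$ is an average of martingale increments. Its variance is at most $CN/T$, which tends to zero. So $L(T)$ has the same limiting empirical distribution as $\hat\ell$.

That distribution follows from Eq.~(\ref{joint}). If $\kappa>0$, then $\theta=0$ and $\sm(\sm-Z/\rho)=-(|Z|-\rho)_+/\rho$. Given $Z$, the sum $\sm\sqrt\nu Z_1+\sqrt{1+\nu}Z_2$ is a centered Gaussian with variance $1+\nu(1+\sm^2)$. This proves Eq.~(\ref{main}). Finally, Eq.~(\ref{asym}) gives $\E\Lambda=1-Q+\kappa^2(1+Q)=2(H+v)$, and $G$ converges by its continuity in $W_1$.
\end{pf}

\subsection{The Gini curve}

\begin{pf}[Proof of Theorem~\ref{T2}]
(i) Let $\alpha<\alpha_c$, so that $\Lambda=1-\sm^2$. Since $\kappa=0$, integration by parts gives $\E[Z\sm]=\alpha/\rho=\rho(1+Q)$. Equivalently, $\E[(Z-\rho\sm)\sm]=\rho$. Put $t=\artanh|\sm|$ and $s=\rho(1+\theta)$. Then $|Z|=\rho|\sm|+\rho\theta t$, so
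\[
(Z-\rho\sm)\sm=\rho\theta\,t\tanh t\ge\rho\theta\,(t-1)_+\ge(|Z|-s)_+ .
\]
Taking means gives $s>\rho\ge h(s)$, and hence $s>\rho_c$.

As a function of $z=|Z|$, $|\sm|$ starts at zero and has slope at most $1/s<1/\rho_c$. Let $\Lambda_c=(1-Z^2/\rho_c^2)_+$ be the variable $\Lambda$ at $\alpha_c$. Then $\Lambda\ge\Lambda_c$, and for $z<\rho_c$,
\[
-\frac{\partial\ln\Lambda}{\partial z}\le\frac{2z}{\rho_c^2-z^2}=-\frac{\partial\ln\Lambda_c}{\partial z}.
\]
Thus $\Lambda$, $\Lambda_c$ and $\Lambda_c/\Lambda$ are all nonincreasing in $|Z|$. It follows that $\E[\Lambda_c;|Z|\ge z]/\E\Lambda_c\le\E[\Lambda;|Z|\ge z]/\E\Lambda$ for all $z$. The two sides are the Lorenz curves at $u=1-F(z)$. Hence $G(\alpha)\le G(\alpha_c)$.

As $\alpha\to0$, both $\rho$ and $\E[Z\sm]=\sqrt{\alpha(1+Q)}$ tend to zero. Since $|Z|-\rho\le\rho\theta t\le|Z|$, this forces $\rho\theta\to\infty$. Dominated convergence then gives $\rho\theta\,\sm\to Z$ in $L^2$. Therefore $Q\to0$, $\rho\theta\sqrt\alpha\to1$ and $\sm/\sqrt\alpha\to Z$ in $L^2$. We conclude that $G=G_0\sim\frac\alpha2\E|Z^2-Z'^2|=2\alpha/\pi$.

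(ii) For $\rho\ge\rho_c$, let $U=(1-Z^2/\rho^2)_+$, let $U'$ be an independent copy, and put $J_j=\int_0^\rho zF(z)^j\,dz$. Integrating the tail of $U$ gives
\[
\E U=1-Q=2J_1/\rho^2,\qquad \E\min(U,U')=2J_2/\rho^2 .
\]
So $U$ has $I_-=0$ and $I_+=R(\rho):=J_2/J_1$. At $\alpha_c$ we have $\Lambda=U$, which proves the formula. The Taylor series of $F$ gives $R(\rho_c)\approx0.255$.

(iii) Let $n=F(\rho)$, and let $\rho\downarrow\rho_c$. For $z\le\rho$ and $u=1-F(z)$, Eq.~(\ref{lorenz}) gives
\begin{equation}\label{upper}
\mathcal L(u)\,\E\Lambda\le\E[\Lambda;|Z|\ge z]=\E[U;|Z|\ge z]+\kappa\,[u-h(\rho)/\rho].
\end{equation}
Here $h(\rho)/\rho=1-O(\kappa)$. The right side is negative at $z=\rho$, so $\mathcal L\le0$ on $[0,1-n]$ by convexity. On $[1-n,1]$ the right side is at least $-\kappa$, and it is negative only on a set of length $o(1)$. Integrating over $u$, and using $\E\Lambda=1-Q+O(\kappa^2)$, we find
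\[
1-G(\alpha)\le I_+\le R(\rho)-\frac{\kappa n^2}{1-Q}+o(\kappa).
\]
It remains to compare derivatives at $\rho_c$. By the Cauchy--Schwarz inequality and the concavity of $F$, we have $R\ge J_1/J_0\ge2n/3$. Together with Eq.~(\ref{asym}), this gives
\[
R'=\frac{2n(n-R)}{\rho(1-Q)}\le\frac{2n^2}{3\rho(1-Q)},\qquad
\kappa'(\rho_c)=\frac{2-n}{\rho(1+Q)}\ge\frac{2-n}{2\rho}.
\]
The coefficient of $\rho-\rho_c$ in the bound on $1-G$ is therefore at most
\[
\frac{n^2}{\rho(1-Q)}\Bigl[\frac23-\frac{2-n}2\Bigr].
\]
This is negative, because $n=\alpha_c<2/3$. Since $\alpha$ is a smooth function of $\rho$ with positive derivative, (iii) follows.

(iv) As $\alpha\to\infty$, we have $Q\le\rho^{-2}$, $\rho\sim\sqrt\alpha$, $1-\kappa\le1/\alpha$ and $p\to1/2$. Thus
\[
\Lambda=2+\sqrt{(1+\nu)/\alpha}\;Z'+o(\alpha^{-1/2})\quad\text{in }L^1 .
\]
So $I_-\to0$ and $G\sim\sqrt{(1+\nu)/(4\pi\alpha)}$. For the $\pm1$ payoff, $1+\nu\to2\arcsin(1/2)=\pi/3$.

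The distribution of $\Lambda$ depends continuously on $\alpha\in[\alpha_c,\infty)$ in $W_1$, and hence so does $G$. The statement about the maximum now follows from (i), (iii) and (iv). Finally, the mean loss is an increasing function of $H+v$. At $\alpha_c$ we have $H=0$. Also $v$ is smallest there, because $1-\sm^2\ge\Lambda_c$ in both phases.
\end{pf}

\subsection{Arbitrary learning rates}

\begin{pf}[Proof of Theorem~\ref{T3}]
(i) Fix $N$ and the strategies. Let $\lambda^\mu(t)$ be $P/\sqrt N$ times the sum of $A(t')$ over the turns $t'<t$ with $\mu(t')=\mu$. Then $\Delta=-X^*\lambda$. The increments of $\lambda$ are bounded and have conditional mean $x=x(m(t))$. Moreover,
\[
\langle\lambda-tx^*,x-x^*\rangle=-\langle\Delta,m-m^*\rangle-t\langle x^*,x-x^*\rangle\le N/\Gamma .
\]
Here we used $\langle x^*,x-x^*\rangle\ge0$, which holds because $m^*$ is a minimizer, and $|\Delta_i|(1-|m_i|)\le N/\Gamma$. Hence $\E\|\lambda(t)-tx^*\|^2=O(t)$. The Borel--Cantelli lemma along the squares, together with the bounded increments, gives $\lambda(t)/t\to x^*$ almost surely.

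It follows that $\Delta(t)/t\to-X^*x^*$. If $(X^*x^*)_i\ne0$, then $1-|m_i(t)|$ is summable. So player $i$ eventually always uses $s_i=-\sgn(X^*x^*)_i$, and
\[
L_i(T)\to(Y^*x^*)_i-|(X^*x^*)_i| .
\]
Lemmas~\ref{L2} and~\ref{L3} give $\|x^*-\hat x\|\to0$. By Eq.~(\ref{joint}) with $f(x)=x$, the empirical distribution of $(Y^*x^*,|X^*x^*|)$ tends in $W_1$ to that of
\[
\frac\kappa{2\rho}\bigl(\rho+Z',\ (|Z|-\rho)_+\bigr).
\]
Now take the players with $|(X^*x^*)_i|>\delta_N$, where $\delta_N\to0$ slowly enough.

(ii) The total loss rate of these players, divided by $N$, tends to $\frac\kappa2[\phi-h(\rho)/\rho]$. The mean excess $h(\rho)/\phi$ decreases with $\rho$, because the Gaussian tail is log-concave. At $\rho=0.6$ we have $\phi\approx0.5485$, $h\approx0.3373$ and $\alpha\approx0.609$, so that $h/\phi>0.6$. Thus the limit is negative whenever $\alpha_c<\alpha\le0.6$.

The total loss of all players is positive. By Eq.~(\ref{lorenz}), for large $T$ their Lorenz curve is negative at a point $u=\phi+o(1)$. Convexity gives $I_+\le1-u$, and hence $G\ge u$.

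(iii) By the Bai--Yin theorem~\cite{BY}, the extreme eigenvalues of $a^{\mathsf T}a/P$ tend to $(1\pm\sqrt{2/\alpha})^2$ when $\alpha>2$. For $s\in\{\pm1\}^N$, the number $\ell_i(s)$ is the $(s_i,i)$ entry of $a^{\mathsf T}a\varpi/P$. Therefore, for all such $s$,
\[
\|\ell(s)-\mathbf 1\|\le\delta:=2\sqrt{2/\alpha}+2/\alpha+o(1).
\]
By the law of large numbers for martingales, $L(T)-T^{-1}\sum_{t<T}\ell(s(t))\to0$ almost surely. Hence $\limsup_TG\le\limsup_TG_0\le\delta/[\sqrt2(1-\delta)]$. This is less than $3\alpha^{-1/2}$ for large $\alpha$.
\end{pf}

\section{Conclusion}\label{Con}

We have determined the wealth distribution of slowly learning players in the MG for every $\alpha$. Equation~(\ref{main}) replaces the stochastic simulation of Ref.~\cite{HCC} by an exact formula and extends it to the symmetric phase. It confirms that cooperation comes with severe inequality, with $G\approx0.745$ at $\alpha_c$. It also shows that inequality continues to grow after cooperation has passed its optimum, and that the fraction of players who make a profit jumps at the transition.

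Our proofs do not cover real histories, $\pm1$ virtual scores or the reduced strategy space, which were used in the direct simulations of Ref.~\cite{HCC}. For the deterministic rule, we have found the linear wealth of the frozen players and bounds on $G$ in the asymmetric phase, but not the wealth of the switching players. In the symmetric phase that rule produces crowd effects which slow learning suppresses, so we do not expect Eq.~(\ref{main}) to describe it there.

\end{document}
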